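\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\bfm{{\mathbf m}}
\def\bfn{{\mathbf n}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\OO{{\mathcal O}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\var}{var}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Equivariant multiplicities of finite and elliptic Coxeter arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe, Terao and Wakamiko proved that every equivariant multiplicity on a finite Coxeter arrangement is free. We extend their theorem to the infinite arrangements of untwisted elliptic root systems, where theta functions take the place of polynomials, and we find its exact range there. All nonnegative equivariant multiplicities are free for the elliptic types $A_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$, $E_8$, and for no other type of rank at least two. In each remaining type we determine which of them are free. The same argument proves the finite and the elliptic freeness theorems. It uses semistability in place of a primitive derivation.
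\end{abstract}

\section{Introduction}

Let $W$ be an irreducible finite Coxeter group of rank $\ell\ge2$, and let $V$ be its complexified reflection representation. We consider two kinds of arrangements $\A$. Each lies in a vector space $\widehat V\supseteq V$ and comes with a reflection group $\Gamma$, a projective manifold $X$, an ample class $\Theta$ and a flat vector bundle $(\V,\nabla)$ on $X$ with fibre $\widehat V$.

The {\bf finite Coxeter arrangement} consists of the mirrors of $\Gamma=W$ in $\widehat V=V$. Here $X=\PP(V)$, $\Theta$ is the hyperplane class and $\V=V\otimes\OO_X$.

Now let $W$ be the Weyl group of a reduced root system $\Phi\subset V^*$ with coroot lattice $Q^\vee$. Put $\widehat V=V\oplus\C^2$, with coordinates $\omega_1,\omega_2$ on $\C^2$. The {\bf elliptic Coxeter arrangement} of type $\Phi$ is
\[
\A=\{\ker(\alpha+a\omega_1+b\omega_2)\mid \alpha\in\Phi,\ a,b\in\Z\}.
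\]
These are the mirrors of the elliptic Weyl group $\Gamma=W\ltimes(Q^\vee\oplus Q^\vee)$ of K.~Saito \cite{Sa}, which acts by $(z,\omega)\mapsto(wz+\omega_1\lambda_1+\omega_2\lambda_2,\omega)$. Fix $\tau$ with $\operatorname{Im}\tau>0$ and identify $V$ with the slice $\omega=(1,\tau)$. Let $X=V/(Q^\vee+\tau Q^\vee)$, and let $\V$ be the quotient of $V\times\widehat V$ by $Q^\vee\oplus Q^\vee$. Thus the sections of $\V$ are the periodic vector fields of $\widehat V$ along the slice. We scale the inner product to be rational on $\Phi$, and let $\Theta$ be the class of $\frac{i}{2\operatorname{Im}\tau}\sum dz_j\wedge d\bar z_j$ in orthonormal coordinates.

In both cases each $H\in\A$ defines a smooth divisor in $X$, which we also call a mirror and denote by $H$. Let $\alpha_H$ be a linear form defining $H$, let $s_H$ be its reflection, and let $v_H\in V$ span the $(-1)$-eigenspace of $s_H$. A multiplicity $\bfm:\A\to\Z$ is {\bf equivariant} if it is $\Gamma$-invariant. For such an $\bfm$, let $\D(\bfm)$ be the reflexive sheaf of those meromorphic sections $\theta$ of $\V$ which are holomorphic off the mirrors and, at a general point of each $H$, have the form
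\[
\theta=fv_H+\theta',\qquad \operatorname{ord}_Hf\ge\bfm(H),\quad \theta'\text{ holomorphic with values in }H.
\]
For $\bfm\ge0$ this is the usual requirement that $\alpha_H^{\bfm(H)}$ divide $\theta(\alpha_H)$.

Call a vector bundle {\bf pure of exponent $d$} if it is a successive extension of line bundles with first Chern class $-d\Theta$. We say that $\bfm$ is {\bf free} if $\D(\bfm)$ becomes a direct sum of pure bundles on a finite \'etale cover of $X$. The exponents of the summands, counted with their ranks, are the {\bf exponents} of $\bfm$. In the finite case $\D(\bfm)$ is the sheaf of the complexification of the module $D(\A,\bfm)$ in \cite{ATW}, and a pure bundle is $\OO(-d)^{r}$. So there this is the usual notion of freeness. Our main result is

\begin{theorem}\label{main}
Every equivariant multiplicity $\bfm:\A\to\Z$ on a finite Coxeter arrangement is free. On an elliptic Coxeter arrangement, every equivariant multiplicity $\bfm:\A\to\Z_{\ge0}$ is free if and only if the type is one of
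\begin{equation}\label{list}
A_2,\quad G_2,\quad D_4,\quad F_4,\quad E_6,\quad E_7,\quad E_8.
\end{equation}
\end{theorem}

The first assertion is the main theorem of Abe, Terao and Wakamiko \cite{ATW}, which extends Terao's theorem on constant multiplicities \cite{Te}. We obtain it from the same argument as the second. The list (\ref{list}) is Deligne's exceptional series \cite{De} without $A_1$. Near the origin of $X$, the elliptic sheaf is the sheaf of the finite multiarrangement plus two trivial summands. Thus the finite theorem is the local part of the elliptic one.

Later work extended the finite theorem to families of multiplicities for finite complex reflection groups \cite{HMRS,AEFY}, and classified the free multiplicities on braid arrangements \cite{Gr}. The paper \cite{AEFY} also treats the extended Catalan arrangements, which are finite parts of affine Coxeter arrangements. For the elliptic root systems of codimension one, Saito \cite{Sa} constructed a primitive derivation and a flat structure. That is the closest precedent known to us, and we do not use it.

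For the classical types we determine the free multiplicities as follows. In type $C_\ell$ we have $X=E_\tau^\ell$, where $E_\tau=\C/(\Z+\tau\Z)$. Let $e_1,\dots,e_4$ be the $2$-torsion points of $E_\tau$, with $e_1=0$. An equivariant multiplicity has one value $m_0$ on the mirrors $x_i=\pm x_j$ and one value $m_a$ on the mirrors $x_i=e_a$ $(1\le a\le4)$. Up to an isogeny, type $B_\ell$ $(\ell\ge3)$ is the case $m_2=m_3=m_4=0$, and type $D_\ell$ $(\ell\ge4)$ is the case $m_1=\dots=m_4=0$. Let $o$ be the number of odd integers among $m_1,\dots,m_4$, and put
\[
b=(\ell-4)m_0+m_1+m_2+m_3+m_4,\qquad q=\ell-2+o.
\]

\begin{theorem}\label{classical}
Let $\A$ be elliptic and let $\bfm$ be equivariant.
\begin{itemize}
\item[(1)] In type $A_\ell$ with $\ell\ge3$, a multiplicity $\bfm\ge0$ is free if and only if it is the constant $0$ or $1$.
\item[(2)] In types $B_\ell$, $C_\ell$, $D_\ell$, let $m_0\ge0$ be even. Then $\bfm$ is free if and only if $b=0$. In that case all exponents equal $m_0$.
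\item[(3)] In types $B_\ell$, $C_\ell$, $D_\ell$, let $m_0\ge1$ be odd. Then $\bfm$ is free if and only if $|b|\le q$. In that case the exponents are $m_0-1$, $m_0$ and $m_0+1$, taken $(q-b)/2$, $4-o$ and $(q+b)/2$ times respectively.
\end{itemize}
In (2) and (3) the integers $m_1,\dots,m_4$ may be negative.
\end{theorem}

For instance, the free nonnegative constants are $0,1,3$ in type $D_5$, and $0,1$ in type $D_\ell$ with $\ell\ge6$. Theorems \ref{main} and \ref{classical} together decide the freeness of every nonnegative equivariant multiplicity on every elliptic Coxeter arrangement. The answer does not depend on $\tau$. We do not treat twisted elliptic root systems, or negative elliptic multiplicities other than those in Theorem \ref{classical}.

The theorem on invariant parts in \cite{ATW} also extends. Let $L$ be the basic theta line bundle on $X$, and let $R=\bigoplus_kH^0(X,L^k)^W$ be the ring of invariant theta functions (see Theorem \ref{looijenga}).

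\begin{theorem}\label{invariant}
For an elliptic type in (\ref{list}) and any equivariant $\bfm\ge0$, the $R$-module $\bigoplus_kH^0(X,\D(\bfm)\otimes L^k)^W$ is free of rank $\ell+2$. If all values of $\bfm$ are odd, a homogeneous basis gives an isomorphism $\bigoplus_iL^{-k_i}\simeq\D(\bfm)$.
\end{theorem}

Section 2 treats even multiplicities by showing that $\D(\bfm)$ is semistable and computing its discriminant. Section 3 passes to the other parities by constructing invariant bases. Section 4 proves Theorem \ref{classical}, using elliptic integrals. Section 5 completes the proofs of Theorems \ref{main} and \ref{invariant}.

\section{Freeness when $\bfm$ is even}

A nonzero map between two line bundles with the same first Chern class is an isomorphism. It follows by induction on the rank that the pure bundles of a given exponent are closed under kernels and cokernels. They are also closed under extensions.

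For a reflexive sheaf $\E$ of rank $r$ on $X$, with $\dim X\ge2$, put
\[
\var(\E)=\bigl(2\ch_2(\E)-c_1(\E)^2/r\bigr)\cdot\Theta^{\dim X-2}\big/\Theta^{\dim X}.
\]
If $\bfm$ is free, with exponents $d_i$ of mean $\bar d$, then
\begin{equation}\label{necessary}
\var(\D(\bfm))=\sum_i(d_i-\bar d)^2\ge0.
\end{equation}
Semistability means slope semistability with respect to $\Theta$. We use the equality case of the Bogomolov inequality in the following form.

\begin{theorem}[{\cite[Ch.~IV, Theorem 4.1]{Na}}]\label{nakayama}
Let $\E$ be a semistable reflexive sheaf on a polarized complex projective manifold, with $\var(\E)=0$. Then $\E$ is locally free. It has a filtration by subbundles whose quotients are unitary projectively flat and have the same value of $c_1/\mathrm{rank}$ as $\E$.
\end{theorem}

On a projective space, a unitary projectively flat bundle is a sum of isomorphic line bundles. On a torus $V/\Lambda$, such a bundle of rank $r$ comes from a homomorphism $\Lambda\to PU(r)$. Unitary lifts of its values commute up to $r$-th roots of unity. The lifts of $r\Lambda$ therefore commute and can be diagonalized together. So on $V/r\Lambda$ the bundle is a sum of line bundles with equal first Chern classes. Consequently, if $c_1(\E)$ is proportional to $\Theta$ in Theorem \ref{nakayama}, then $\E$ is pure on a finite \'etale cover of our $X$. Note that
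\[
c_1(\D(\bfm))=-\sum_H\bfm(H)[H]
\]
is proportional to $\Theta$ by Schur's lemma. Here and below, such sums run over the distinct mirrors in $X$.

The next lemma is where the parity is used. Its proof is a local form of the Dunkl operator argument for quasi-invariants \cite{BC}. In the elliptic case it holds equally on any isogenous cover of $X$ on which $\Gamma$ acts.

\begin{lemma}\label{sff}
Let $\bfm$ be even and equivariant, let $\E=\D(\bfm)$, and let $\F\subset\E$ be a nonzero saturated $\Gamma$-stable subsheaf.
\begin{itemize}
\item[(1)] On the fibre of $\E$ at a general point of $H$, the eigenvalue $-1$ of $s_H$ has multiplicity one.
\item[(2)] $\nabla$ induces an $\OO_X$-linear equivariant map $\sigma_\F:\F\to(\E/\F)^{**}\otimes\Omega^1_X$.
\item[(3)] If $\sigma_\F=0$, then $\F$ consists of the sections of $\E$ with values in some subspace $V'$ with $V\subseteq V'\subseteq\widehat V$.
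\end{itemize}
\end{lemma}

\begin{proof}
Near a general point of $H$ choose a local equation $y$ of $H$ with $s_Hy=-y$, and put $m=\bfm(H)$. A frame of $\E$ is given by $\epsilon_0=y^mv_H$ and a basis $\epsilon_1,\epsilon_2,\dots$ of the hyperplane $H$. Since $m$ is even, $s_H\epsilon_0=-\epsilon_0$. The other $\epsilon_i$ are fixed. This proves (1).

We have $\nabla\epsilon_0=m\,\epsilon_0\,dy/y$ and $\nabla\epsilon_i=0$ for $i>0$. Let $\theta=\sum f_i\epsilon_i$ be a local section of $\F$. Then $\theta^-=(\theta-s_H\theta)/2$ lies in $\F$ and is congruent to $f_0\epsilon_0$ modulo $y\E$. Hence $\nabla\theta-m\,\theta^-dy/y$ is a holomorphic section of $\E\otimes\Omega^1_X$. So $\theta\mapsto\nabla\theta \bmod\F$ has no pole in codimension one. This proves (2).

If $\sigma_\F=0$, the pullback of $\F$ to $V$ is generically a parallel subbundle of the trivial bundle. It is therefore given by a $\Gamma$-stable subspace $V'\ne0$ of $\widehat V$. For $0\ne x\in V'$ there is an $H$ with $\alpha_H(x)\ne0$. Then $x-s_Hx$ is a nonzero multiple of $v_H$. As $W$ is irreducible, $V'\supseteq V$.
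\end{proof}

\begin{prop}\label{semistable}
Let $\bfm$ be even and equivariant, with $\bfm\ge0$ in the elliptic case. Then $\D(\bfm)$ is semistable.
\end{prop}

\begin{proof}
Let $\F$ be the first term of the Harder--Narasimhan filtration of $\E=\D(\bfm)$. It is saturated and $\Gamma$-stable, and $\operatorname{Hom}(\F,(\E/\F)^{**})=0$. The tangent bundle of $X$ is globally generated, so $\Omega_X^1$ embeds in a trivial bundle. Hence $\sigma_\F=0$, and Lemma \ref{sff} (3) applies. In the finite case $V'=\widehat V$. In the elliptic case $\E/\F=(\widehat V/V')\otimes\OO_X$, so $\F$ and $\E$ have the same degree. This degree is at most $0$. The slope of $\F$ is therefore at most that of $\E$, and $\F=\E$.
\end{proof}

Let $Y$ be an irreducible component of the intersection of two distinct mirrors in $X$. The mirrors containing $Y$ form a finite Coxeter arrangement of rank two. Near a general point of $Y$, the sheaf $\D(\bfm)$ is the sheaf of this rank two multiarrangement plus a trivial summand. (In the elliptic case, the hyperplanes through $\lambda_1+\tau\lambda_2$, with $\lambda_i$ real, all contain the complement $\{(\omega_1\lambda_1+\omega_2\lambda_2,\omega)\}$ of $V$.) A rank two multiarrangement is free, say with exponents $d_1^Y,d_2^Y$. Put $\Delta_Y=|d_1^Y-d_2^Y|$ if at least three mirrors contain $Y$, and $\Delta_Y=0$ otherwise. Let $c_{HK}$ be the cosine of the angle between $v_H$ and $v_K$, taken real.

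\begin{lemma}\label{chern}
For every equivariant $\bfm:\A\to\Z$,
\[
2\ch_2(\D(\bfm))=\sum_{H,K}\bfm(H)\bfm(K)\,c_{HK}^2\,[H][K]+\frac12\sum_Y\Delta_Y^2\,[Y].
\]
If $\bfm$ is even, all $\Delta_Y$ vanish.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\V$, so that $\ch(\V)=r$. Let $\D_H$ be the sheaf obtained from $\V$ by modifying it along $H$ only. Then $\ch(\D_H)=r-1+e^{-\bfm(H)[H]}$. With $Z=\sum H$ and $N\gg0$ we have an exact sequence
\[
0\to\D(\bfm)\to\V(NZ)\to\bigoplus_H\V(NZ)\big/\D_H(NZ-NH)\to\mathcal C\to0,
\]
where $\mathcal C$ is supported on the union of the $Y$. It gives
\[
2\ch_2(\D(\bfm))=\sum_H\bfm(H)^2[H]^2+\sum_Y\lambda_Y[Y],
\]
where $\lambda_Y$ depends only on $r$, $N$ and the multiarrangement at $Y$. To evaluate $\lambda_Y$, apply the same formula to this multiarrangement, realized by concurrent lines in $\PP^2$. There the sheaf is $\OO(-d_1^Y)\oplus\OO(-d_2^Y)\oplus\OO^{r-2}$, so
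\[
\lambda_Y=(d_1^Y)^2+(d_2^Y)^2-\sum_{H\supset Y}\bfm(H)^2.
\]

Let $\pi_H$ be the orthogonal projection of $V$ onto $\C v_H$, and put $P=\sum_{H\supset Y}\bfm(H)\pi_H$. If only two mirrors contain $Y$, they are orthogonal and $P$ has eigenvalues $d_1^Y,d_2^Y$ on the normal plane. Otherwise $P$ is the scalar $(d_1^Y+d_2^Y)/2$ on that plane, by Schur's lemma. In both cases $(d_1^Y)^2+(d_2^Y)^2=\operatorname{tr}P^2+\Delta_Y^2/2$. The formula follows, since $\operatorname{tr}(\pi_H\pi_K)=c_{HK}^2$ and distinct mirrors meet transversally.

The last assertion is Proposition \ref{semistable} for dihedral groups, because a semistable bundle on $\PP^1$ is a sum of isomorphic line bundles.
\end{proof}

We rewrite Lemma \ref{chern} in the elliptic case. Choose a real unit linear form $\hat\alpha$ for each mirror of $W$, and let $\eta_\alpha$ be the class of $\frac{i}{2\operatorname{Im}\tau}d\hat\alpha\wedge d\overline{\hat\alpha}$. The mirrors parallel to $\ker\hat\alpha$, weighted by $\bfm$, have total class $n_\alpha\eta_\alpha$ for a $W$-invariant function $n_\alpha$. If they all have multiplicity $m$ and $\alpha$ is the corresponding root, then $n_\alpha=m(\alpha,\alpha)$. Put $n=\sum n_\alpha$. We have
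\begin{equation}\label{eta}
\frac{\eta_\alpha\eta_\beta\Theta^{\ell-2}}{\Theta^\ell}=\frac{1-c_{\alpha\beta}^2}{\ell(\ell-1)},\qquad
\sum_{\alpha,\beta}n_\alpha n_\beta c_{\alpha\beta}^2=\frac{n^2}{\ell},\qquad
c_1(\D(\bfm))=-\frac n\ell\Theta.
\end{equation}
Since the rank is $\ell+2$, we obtain
\begin{equation}\label{variance}
\var(\D(\bfm))=\frac1{\ell(\ell-1)}\Bigl(\frac{3n^2}{\ell(\ell+2)}-\sum_{\alpha,\beta}n_\alpha n_\beta c_{\alpha\beta}^4\Bigr)+\frac12\sum_Y\Delta_Y^2\frac{[Y]\Theta^{\ell-2}}{\Theta^\ell}.
\end{equation}
The bracket is governed by the quartic form $\sum n_\alpha\hat\alpha^4$. The condition that such a quartic be a multiple of $(z,z)^2$ also occurs in Strachan's work on elliptic solutions of the WDVV equations \cite{St}.

\begin{prop}\label{even}
Let $\bfm$ be even and equivariant. Assume that $\A$ is finite, or that $\A$ is elliptic of a type in (\ref{list}) and $\bfm\ge0$. Then $\D(\bfm)$ is pure on a finite \'etale cover of $X$.
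\end{prop}

\begin{proof}
For $X=\PP^1$ this is Proposition \ref{semistable}. Otherwise, by that proposition and Theorem \ref{nakayama}, it suffices to show that $\var(\D(\bfm))=0$.

In the finite case $\sum\bfm(H)\pi_H$ is the scalar $|\bfm|/\ell$, where $|\bfm|=\sum\bfm(H)$. Lemma \ref{chern} gives $2\ch_2=|\bfm|^2\Theta^2/\ell=c_1^2/\ell$.

In the elliptic case $\sum n_\alpha\hat\alpha^4$ is $W$-invariant. In type $D_4$ it is even invariant under $W(F_4)$. The groups of types $A_2$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ have no basic invariant of degree $4$. So the quartic is constant on the real unit sphere. The mean of $\hat\alpha^4$ on this sphere is $3/(\ell(\ell+2))$, so the constant is $3n/(\ell(\ell+2))$. Hence the bracket in (\ref{variance}) vanishes. The $\Delta_Y$ vanish by Lemma \ref{chern}.
\end{proof}

\section{Invariant bases}

In this section $\A$ is elliptic of a type in (\ref{list}). Then $\alpha(Q^\vee)=\Z$ for every root $\alpha$, so an equivariant multiplicity depends only on the root length.

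Let $\Phi_1$ be a nonempty $W$-stable subset of $\Phi$. It is $\Phi$, or a subsystem $A_2\subset G_2$ or $D_4\subset F_4$. In each case it is an irreducible root system of rank $\ell$. Let $W_1$, $\A_1$, $\Gamma_1$ and $X_1$ be the objects attached to it. The group $\Gamma_1$ is generated by the $s_H$ with $H\in\A_1$, contains no other reflections, and is normal in $\Gamma$. There is an isogeny $X_1\to X$, and $\Gamma$ acts on $X_1$. We pull all sheaves back to $X_1$.

Call a $W_1$-equivariant bundle on $X_1$ {\bf neutral} if each $s_H$ with $H\in\A_1$ acts trivially on its fibres over $H$. Let $B$ be the smallest positive definite even $W_1$-invariant form on the coroot lattice of $\Phi_1$. Let $L$ be the ample equivariant line bundle on $X_1$ whose sections satisfy
\[
f(z+\lambda_1+\tau\lambda_2)=e^{-2\pi iB(\lambda_2,z)-\pi i\tau B(\lambda_2,\lambda_2)}f(z).
\]
The reflection in the mirror $\alpha(z)=a+a'\tau$ acts on the fibres over that mirror by $e^{\pi iaa'B(\alpha^\vee,\alpha^\vee)}=1$. So $L$ is neutral.

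\begin{theorem}[\cite{Lo,BS,KP}]\label{looijenga}
The ring $R_1=\bigoplus_kH^0(X_1,L^k)^{W_1}$ is a polynomial ring on $\ell+1$ homogeneous generators.
\end{theorem}

\begin{lemma}\label{neutral}
Let $P\in\operatorname{Pic}^0(X_1)$. If $P^{\oplus r}$ has a neutral equivariant structure, then it is the trivial bundle with the trivial action.
\end{lemma}

\begin{proof}
Holomorphic maps between unitary flat bundles are parallel. So $\Gamma_1$ acts on the space of parallel sections of the pullback of $P^{\oplus r}$ to $V$. Evaluating at a point of $H$ shows that $s_H$ acts trivially. These reflections generate $\Gamma_1$.
\end{proof}

For the rest of the section fix an even equivariant $\bfn\ge0$ on $\A$, and put $\E=\D(\bfn)$.

\begin{prop}\label{vanishing}
$H^i(X_1,\E\otimes L^k)^{W_1}=0$ for $0<i<\ell$ and all $k\in\Z$.
\end{prop}

\begin{proof}
Put $\U=\E\otimes L^k$. By Proposition \ref{even}, $\U$ is pure on an isogenous cover. If its exponent is nonzero, the line bundles in its filtration are ample or anti-ample, and have no intermediate cohomology. So assume that the exponent is $0$. The direct image of a degree zero line bundle under an isogeny is a sum of degree zero line bundles, and $\U$ is a summand of the direct image of its pullback. Hence $\U$ is already pure on $X_1$.

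There are no nontrivial extensions between distinct elements of $\operatorname{Pic}^0(X_1)$. Therefore $\U=\bigoplus_P\U_P$, where $\U_P$ is a successive extension of copies of $P$. Only $\U_\OO$ has cohomology. Taking successively the subbundle generated by global sections gives an equivariant filtration of $\U_\OO$ with quotients $T_j\otimes\OO$, where the $T_j$ are representations of $W_1$. Moreover $H^i(X_1,\OO)\simeq\bigwedge^iV$. These representations are self-dual, irreducible and pairwise nonisomorphic, by Steinberg's theorem \cite[Ch.~V, \S2, Exercise 3]{Bo}.

Suppose that $H^i(\U)^{W_1}\ne0$ for some $0<i<\ell$. Then $\bigwedge^iV$ occurs in some $T_j$. A reflection has the eigenvalue $-1$ on $\bigwedge^iV$ with multiplicity $\binom{\ell-1}{i-1}$. On the fibres of $\U$ over its mirror that multiplicity is one, by Lemma \ref{sff} (1). So $i=1$, the representation $V$ occurs exactly once, and all other constituents of the $T_j$ are trivial.

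For the same reason $\bigoplus_{P\ne\OO}\U_P$ is neutral. A reflection acting trivially on a fibre cannot permute the summands nontrivially, so each of them is equivariant and neutral. Lemma \ref{neutral}, applied to $\operatorname{Hom}(P,\U_P)\otimes P$, shows that they all vanish. Thus $\U$ has an equivariant filtration with quotients $V\otimes\OO$, $\OO$, $\OO$ in some order. Its invariant cohomology lies in degrees $0$ and $1$ and has Euler characteristic $2-1=1$. Since $H^1(\U)^{W_1}\neq0$, we get $\dim H^0(\U)^{W_1}=2$.

Consider the subbundle
\[
\F=H^0(\U)^{W_1}\otimes L^{-k}\subset\E,\qquad \E/\F\simeq V\otimes L^{-k}.
\]
For $\gamma\in\Gamma$, Lemma \ref{neutral} shows that $\gamma^*L\simeq L$ as $W_1$-equivariant bundles. Hence $\F$ is stable under all of $\Gamma$. The map $\sigma_\F$ of Lemma \ref{sff} amounts to a linear map $\C^2\to(V\otimes V^*)^{W_1}=\C$. Its kernel $\F'$ is a nonzero $\Gamma$-stable subbundle which is a sum of copies of $L^{-k}$. The map $\sigma_{\F'}$ takes values in $(\F/\F')\otimes\Omega^1$. It vanishes because $(V^*)^{W_1}=0$. By Lemma \ref{sff} (3), $\F'$ contains the local section $\epsilon_0=y^{\bfn(H)}v_H$ for $H\in\A_1$. But $s_H\epsilon_0=-\epsilon_0$, whereas $\F'$ is neutral. This is a contradiction.
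\end{proof}

\begin{prop}\label{basis}
The $R_1$-module $M=\bigoplus_kH^0(X_1,\E\otimes L^k)^{W_1}$ is free of rank $\ell+2$. A homogeneous basis gives an isomorphism $\bigoplus_iL^{-k_i}\simeq\D(\bfn+\mathbf 1_{\A_1})$ on $X_1$.
\end{prop}

\begin{proof}
The module $M$ is finitely generated. It has rank $\ell+2$ because $W_1$ acts faithfully on $X_1$. Its local cohomology at the irrelevant ideal vanishes in degrees $0$ and $1$, and equals $\bigoplus_kH^i(\E\otimes L^k)^{W_1}$ in degree $i+1\ge2$. By Proposition \ref{vanishing}, $M$ has depth $\ell+1$. So it is free by Theorem \ref{looijenga}.

Outside a subset of codimension two, the stabilizer in $W_1$ of a point of $X_1$ is trivial or is generated by one $s_H$ with $H\in\A_1$. In the second case use the frame $\epsilon_0,\epsilon_1,\dots$ of Lemma \ref{sff} and an invariant local generator of $L$. The coefficient of $\epsilon_0$ in an invariant section is odd in $y$. So the local invariant sections generate the subsheaf with frame $y\epsilon_0,\epsilon_1,\epsilon_2,\dots$, which is $\D(\bfn+\mathbf 1_{\A_1})$. For $k\gg0$, global sections of $\E\otimes L^k$ realize arbitrary jets of a given order along a $W_1$-orbit. By averaging, $M$ generates $\D(\bfn+\mathbf 1_{\A_1})$ at the points of both kinds.

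The map $\bigoplus_iL^{-k_i}\to\D(\bfn+\mathbf 1_{\A_1})$ is thus an isomorphism in codimension one. Both sheaves are reflexive, so it is an isomorphism.
\end{proof}

\section{The cases of $A_\ell$, $B_\ell$, $C_\ell$ and $D_\ell$}

In this section we prove Theorem \ref{classical}.

\bigskip\noindent
$\bullet$ {\bf The case of $A_\ell$ $(\ell\ge3)$}

\medskip
Here $\bfm$ is a constant $m$. Let $\varepsilon=1$ if $m$ is odd and $\varepsilon=0$ otherwise. For $Y$ of type $A_2$ we have $\Delta_Y=\varepsilon$ by \cite{Te}. Lemma \ref{chern} gives $2\ch_2=\frac12(3m^2+\varepsilon)\sum_Y[Y]$, summed over the $Y$ of type $A_2$. There are $\binom{\ell+1}3$ subsystems of type $A_2$. By (\ref{eta}), each contributes $3/(\ell(\ell-1))$ to $\sum[Y]\Theta^{\ell-2}/\Theta^\ell$. Also $c_1=-m(\ell+1)\Theta$. Hence
\[
\var(\D(\bfm))=\frac{\ell+1}4\Bigl(\varepsilon-\frac{\ell-2}{\ell+2}\,m^2\Bigr).
\]
This is negative for $m\ge2$, so such an $m$ is not free by (\ref{necessary}).

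The bundle $\D(0)=\V$ is an extension of $\OO^2$ by $V\otimes\OO$, so $m=0$ is free. For $\Phi_1=\Phi$, the proofs in Section 3 use the list (\ref{list}) only to know that $\D(\bfn)$ is pure on a cover. They therefore apply to $\bfn=0$ in every type, and show that $m=1$ is free. This proves (1).

\bigskip\noindent
$\bullet$ {\bf The cases of $B_\ell$, $C_\ell$ and $D_\ell$: necessity}

\medskip
Freeness is unchanged by an isogeny, so we work on $X=E_\tau^\ell$. Then $\Theta=f_1+\dots+f_\ell$, where $f_s$ is the class of a fibre of $x_s$. We have $n_\alpha=m_1+\dots+m_4$ for $\hat\alpha=x_i$, and $n_\alpha=2m_0$ for $\hat\alpha=(x_i\pm x_j)/\sqrt2$. Hence
\begin{equation}\label{c1}
c_1(\D(\bfm))=-\bigl(b+(\ell+2)m_0\bigr)\Theta,\qquad
\sum n_\alpha\hat\alpha^4=b\sum x_i^4+3m_0\Bigl(\sum x_i^2\Bigr)^2.
\end{equation}
It follows that $n=\ell(b+(\ell+2)m_0)$ and $\sum n_\alpha n_\beta c_{\alpha\beta}^4=\ell b(b+3m_0)+3m_0n$. So the first term of (\ref{variance}) is $-b^2/(\ell+2)$.

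By \cite{Te} and \cite[Theorem 1.3]{ATW}, the nonzero $\Delta_Y$ are as follows. We have $\Delta_Y=1$ for $Y$ of type $A_2$ when $m_0$ is odd. We have $\Delta_Y=2$ for $Y=\{x_i=x_j=e_a\}$ when $m_0$ and $m_a$ are both odd. There are $4\binom\ell3$ subvarieties of the first kind, each with $[Y]\Theta^{\ell-2}/\Theta^\ell=3/(\ell(\ell-1))$. For each $a$ there are $\binom\ell2$ of the second kind, each with value $1/(\ell(\ell-1))$. Therefore
\[
\var(\D(\bfm))=\begin{cases}-b^2/(\ell+2)&(m_0\text{ even}),\\ q-b^2/(\ell+2)&(m_0\text{ odd}).\end{cases}
\]
For even $m_0$, (\ref{necessary}) forces $b=0$. For odd $m_0$ we have $b\equiv q\pmod2$. If $|b|>q$, then $b^2\ge(q+2)^2>q(q+4)\ge q(\ell+2)$, contrary to (\ref{necessary}). So the conditions in (2) and (3) are necessary.

\bigskip\noindent
$\bullet$ {\bf The cases of $B_\ell$, $C_\ell$ and $D_\ell$: sufficiency}

\medskip
If $m_0=b=0$, then $\D(\bfm)$ is an extension of $\OO^2$ by $\bigoplus_sx_s^*\OO(-\sum m_ae_a)$, which is pure of exponent $0$. Let $m_0\ge1$ and $k=\lfloor m_0/2\rfloor$. We shall identify $\D(\bfm)$ with a relative de Rham cohomology sheaf. The integrals involved are elliptic versions of those used for finite groups in \cite{FWY}.

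Let $u:E_\tau\to\PP^1$ be the quotient by $t\mapsto-t$, and let $\pi:\PP^1\times X\to X$ be the projection. Let $\Sigma_s\subset\PP^1\times X$ be the graph of $u(x_s)$, and put $\Sigma=\sum_s\Sigma_s$. Then $\OO(\Sigma)=\OO(\ell)\boxtimes N$ with $c_1(N)=2\Theta$. We regard functions of $(t,x)$ that are even or odd in $t$ as sections of sheaves on $\PP^1\times X$. For $j\ge0$ and $c\in\Z^4$, define two such sheaves of functions vanishing to order $j$ along $\Sigma$:
\begin{itemize}
\item $\B_{j,c}$ consists of the even ones of order at least $2c_a$ along $t=e_a$;
\item $\G_{j,c}$ consists of the odd ones of order at least $2c_a+1$ along $t=e_a$.
\end{itemize}
The odd part of $u_*\OO$ is $\OO(-2)$. With $|c|=\sum c_a$ we therefore have
\begin{equation}\label{boxes}
\B_{j,c}\simeq\OO(-j\ell-|c|)\boxtimes N^{-j},\qquad \G_{j,c}\simeq\OO(-j\ell-|c|-2)\boxtimes N^{-j}.
\end{equation}
For each parity of $m_0$ we define a complex $\partial_t:\G\to\B$ in degrees $0$ and $1$, and put $\HH=\mathbf R^1\pi_*[\G\to\B]$. Near $t=e_a$ we measure $t$ and the $x_s$ from $e_a$. A local equation of $\Sigma$ is then $\Pi=\prod(t^2-x_s^2)$, the product being over those $s$ for which $x_s$ is near $e_a$.

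\medskip\noindent
{\it The complex for $m_0=2k+1$ and $|b|\le q$.} Put $c_a=\lfloor m_a/2\rfloor-k$ and $c'_a=\lfloor(m_a-1)/2\rfloor-k$. The quotient $\B_{k,c'}/\B_{k,c}$ is a sum of copies of $N^{-k}$, one on each $\{u(e_a)\}\times X$ with $m_a$ even. Let $\B\subset\B_{k,c'}$ be the preimage of $\bigoplus_aN^{-k}(-Z_a)$, where $Z_a=\sum_s\{x_s=e_a\}$. Let $\G=\G_{k+1,c'}$. For an even holomorphic $h$,
\[
\partial_t(\Pi^{k+1}t^{2c_a'+1}h)=\Pi^kt^{2c_a'}\bigl((2c_a'+1)\Pi h+O(t^2)\bigr),
\]
and $\Pi|_{t=0}$ vanishes on $Z_a$. So $\partial_t\G\subset\B$.

Put $p=(q-b)/2\ge0$ and $p'=(q+b)/2\ge0$. By (\ref{boxes}), the degrees of $\B_{k,c}$ and $\G$ on $\PP^1$ are $p-1$ and $-p'-1$. Thus $R^1\pi_*\B_{k,c}=R^1\pi_*\B=\pi_*\G=0$. It follows that $\HH$ has an increasing filtration with successive quotients
\begin{equation}\label{pieces}
(N^{-k})^{\oplus p},\qquad\bigoplus_{m_a\text{ even}}N^{-k}(-Z_a),\qquad(N^{-k-1})^{\oplus p'}.
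\end{equation}
Their exponents are $m_0-1$, $m_0$ and $m_0+1$. The filtration splits, because ample line bundles on $X$ have no $H^1$.

\medskip\noindent
{\it The complex for $m_0=2k$ and $b=0$.} Put $c_a=\lceil m_a/2\rceil-k$ and $Z'_s=\sum_{m_a\text{ even}}\{x_s=e_a\}$. Let
\[
\G=\G_{k,c},\qquad\B=\B_{k,c}+\sum_s\B_{k,c}(\Sigma_s-\pi^*Z'_s).
\]
Modulo $\B_{k,c}$, the derivative of $\Pi^kt^{2c_a+1}h$ is $\sum_s2kx_s^2\,\Pi^kt^{2c_a}h/(t^2-x_s^2)$. So again $\partial_t\G\subset\B$.

The degree of $\B_{k,c}$ on $\PP^1$ is $-(b+o)/2=-o/2$. The quotient $\B/\B_{k,c}$ is a direct sum of line bundles on the $\Sigma_s\simeq X$. The one on $\Sigma_s$ has class
\[
-2k\Theta-of_s+4f_s-(4-o)f_s=-m_0\Theta.
\]
Hence all direct images of $\G$, $\B_{k,c}$ and $\B/\B_{k,c}$ are pure of exponent $m_0$. By the long exact sequences, so is $\HH$. Its rank is at least the difference of the fibrewise Euler characteristics of $\B$ and $\G$, which is $\ell+2$.

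\begin{lemma}\label{periods}
In both cases there is an injective map $\HH\to\D(\bfm)$.
\end{lemma}

\begin{proof}
Work over a small polydisc in $X$, lifted to $\C^\ell$. Choose $\xi\in\PP^1$ away from the points $u(x_s)$ and $u(e_a)$. Cover $\PP^1$ by $\PP^1\setminus\{\xi\}$ and a small disc around $\xi$. On the disc, $\partial_t$ is surjective with kernel the constants. So a section of $\HH$ is represented by a section $f$ of $\B$ over $\PP^1\setminus\{\xi\}$ such that $f\,dt$ has no residues above $\xi$. This $f$ is determined up to derivatives of sections of $\G$.

Being even, $f$ has no residue at the $e_a$ either. It therefore has a unique odd primitive $F(t)$ on $\C$ minus the singular points. Define
\[
\theta_f=\bigl(F(x_1),\dots,F(x_\ell);\ F(t+1)-F(t),\ F(t+\tau)-F(t)\bigr)\in V\oplus\C^2.
\]
Off the mirrors, this records the periods of the class of $f\,dt$ in the odd part of $H^1(E_\tau,\{\pm x_1,\dots,\pm x_\ell\})$. So it is independent of the choices. Replacing $x_s$ by $x_s+1$ or $x_s+\tau$ adds the corresponding period to $F(x_s)$. Hence $\theta_f$ is a meromorphic section of $\V$.

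If $\theta_f=0$, then $F$ is an odd function on $E_\tau$ vanishing at the $x_s$. Off the mirrors it is a section of $\G$, so the class of $f$ vanishes there. As $\HH$ is locally free, the map is injective.

It remains to check the orders along the mirrors. Let $\lambda\in\Z+\tau\Z$. For the mirror $H:x_i=\pm x_j+\lambda$, we have $\theta_f(\alpha_H)=\int_{\pm x_j+\lambda}^{x_i}f\,dt$. The integrand is a sum of terms whose orders of vanishing at the two endpoints add up to at least $m_0-1$. So the integral is divisible by $\alpha_H^{m_0}$.

For a mirror $H:x_i=\lambda/2$ over $e_a$, the function $\theta_f(\alpha_H)$ is a constant multiple of the value at $x_i$ of the primitive of $f$ that is odd about $\lambda/2$. The periods and the $F(x_j)$ with $j\ne i$ are holomorphic at a general point of $H$. A term $(t^2-x_i^2)^\mu t^{2\nu}$ of $f$ contributes a multiple of $x_i^{2\mu+2\nu+1}$. The smallest exponent that occurs is $2k+2c_a'+1$ in the first case and $2(k-1)+2c_a+1$ in the second. In both cases this is $m_a$ if $m_a$ is odd, and $m_a-1$ if $m_a$ is even. For even $m_a$, the definition of $\B$ makes the coefficient of that term divisible by $x_i$. So the order along $H$ is at least $m_a$.
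\end{proof}

By Lemma \ref{periods}, $\HH$ has rank exactly $\ell+2$ in both cases. By (\ref{c1}), it has the same first Chern class as $\D(\bfm)$. The determinant of $\HH\to\D(\bfm)$ therefore has no zeros, and the map is an isomorphism of reflexive sheaves. This proves (2). Together with (\ref{pieces}) it proves (3), and Theorem \ref{classical} follows. \qed

\section{Proofs of Theorems \ref{main} and \ref{invariant}}

For an equivariant $\bfm$ put $\bfn=2\lfloor\bfm/2\rfloor$. This multiplicity is even and equivariant, and it is nonnegative if $\bfm$ is.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\A_1$ be the set of hyperplanes on which $\bfm$ is odd, so that $\bfm=\bfn+\mathbf 1_{\A_1}$.

Suppose that $\A$ is finite. Let $S=\C[V]$, and let $W_1$ be the group generated by the $s_H$ with $H\in\A_1$. Its mirrors are exactly those of $\A_1$. By Proposition \ref{even}, $D(\A,\bfn)$ is free over $S$. By Chevalley's theorem it is also free over the polynomial ring $S^{W_1}$. Its direct summand $D(\A,\bfn)^{W_1}$ is therefore free over $S^{W_1}$, of rank $\ell$. The local computation in the proof of Proposition \ref{basis}, carried out on $V$, shows that this summand lies in $D(\A,\bfm)$ and generates it in codimension one. By reflexivity, a basis of the summand is an $S$-basis of $D(\A,\bfm)$.

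Suppose that $\A$ is elliptic of a type in (\ref{list}) and $\bfm\ge0$. If $\A_1$ is empty, then $\bfm$ is free by Proposition \ref{even}. Otherwise it is free by Proposition \ref{basis}.

In each other elliptic type, Theorem \ref{classical} gives a nonfree multiplicity. In types $A_\ell$ $(\ell\ge3)$ and $D_\ell$ $(\ell\ge5)$, take the constant $2$. In types $B_\ell$ and $C_\ell$, take $m_1=2$ and all other values $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariant}]
Apply Proposition \ref{basis} with $\Phi_1=\Phi$. It shows that the invariant sections of the bundles $\D(\bfn)\otimes L^k$ form a free $R$-module of rank $\ell+2$, and that they lie in $\D(\bfn+1)\otimes L^k$. Since $\D(\bfn+1)\subseteq\D(\bfm)\subseteq\D(\bfn)$, this is the module in the theorem. If all values of $\bfm$ are odd, then $\bfm=\bfn+1$, and the same proposition gives the last assertion.
\end{proof}

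\begin{thebibliography}{HMRS}

\bibitem[AEFY]{AEFY} T.~Abe, N.~Enomoto, M.~Feigin and M.~Yoshinaga, Free reflection multiarrangements and quasi-invariants. arXiv:2112.06738.

\bibitem[ATW]{ATW} T.~Abe, H.~Terao and A.~Wakamiko, Equivariant multiplicities of Coxeter arrangements and invariant bases. \textit{Adv. Math.} \textbf{230} (2012). arXiv:1011.0329.

\bibitem[BC]{BC} Yu.~Berest and O.~Chalykh, Quasi-invariants of complex reflection groups. \textit{Compos. Math.} \textbf{147} (2011).

\bibitem[BS]{BS} J.~Bernstein and O.~Schwarzman, Chevalley's theorem for the complex crystallographic groups. \textit{J. Nonlinear Math. Phys.} \textbf{13} (2006).

\bibitem[Bo]{Bo} N.~Bourbaki, \textit{Groupes et alg\`ebres de Lie, Chapitres IV--VI.} Hermann, 1968.

\bibitem[De]{De} P.~Deligne, La s\'erie exceptionnelle de groupes de Lie. \textit{C. R. Acad. Sci. Paris S\'er. I} \textbf{322} (1996).

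\bibitem[FWY]{FWY} M.~Feigin, Z.~Wang and M.~Yoshinaga, Integral expressions for derivations of multiarrangements. arXiv:2309.01287.

\bibitem[Gr]{Gr} Free multiplicities on graphic arrangements and free cones over their deformations. Preprint, arXiv:2612.27298.

\bibitem[HMRS]{HMRS} T.~Hoge, T.~Mano, G.~R\"ohrle and C.~Stump, Freeness of multi-reflection arrangements via primitive vector fields. \textit{Adv. Math.} \textbf{350} (2019). arXiv:1703.08980.

\bibitem[KP]{KP} V.~Kac and D.~Peterson, Infinite-dimensional Lie algebras, theta functions and modular forms. \textit{Adv. Math.} \textbf{53} (1984).

\bibitem[Lo]{Lo} E.~Looijenga, Root systems and elliptic curves. \textit{Invent. Math.} \textbf{38} (1976).

\bibitem[Na]{Na} N.~Nakayama, \textit{Zariski-decomposition and abundance.} MSJ Memoirs \textbf{14}, Math. Soc. Japan, 2004.

\bibitem[Sa]{Sa} K.~Saito, Extended affine root systems I, II. \textit{Publ. Res. Inst. Math. Sci.} \textbf{21} (1985) and \textbf{26} (1990).

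\bibitem[St]{St} I.~A.~B.~Strachan, Weyl groups and elliptic solutions of the WDVV equations. \textit{Adv. Math.} \textbf{224} (2010).

\bibitem[Te]{Te} H.~Terao, Multiderivations of Coxeter arrangements. \textit{Invent. Math.} \textbf{148} (2002).

\end{thebibliography}

\end{document}
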